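# Computation Capacity of the Gaussian Multiple-Access Channel With Many Senders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossless computation of a function of $K$ discrete sources over the Gaussian multiple-access channel with power $P$ per sender is studied. Let $\rho=\log(KP)/\log K$. For independent sources, the computation capacities of the mean, variance, median, mode, type, and modulo sum are shown to be $(1+o(1))\rho/d$ as $K$ and $P$ grow at arbitrary relative speeds, where $d$ is an explicit integer. At fixed power, this replaces the known achievable order $1/\log K$ by a constant. The main converse covers arbitrary codes and every function that depends on all of its arguments: for the worst source distribution, the capacity is at most $(1+o(1))\rho$, and the modulo sum attains this value. Thus, however large the fixed power, the many-sender limit is at most one function value per channel use. For worst-case sources, computing the type first is order-optimal for every nonconstant symmetric function, and it is asymptotically optimal for the maximum and all other order statistics.

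## I. Introduction

A fusion center usually needs a statistic of its sensors' readings, such as their average, median, or maximum. Since a wireless channel adds the signals sent over it, such a statistic can be delivered much faster than the readings themselves [3]. The basic model for this effect is the Gaussian multiple-access channel (MAC) with $K$ senders, each of power $P$.

Jeon, Wang, and Gastpar [1] gave one method for all symmetric functions. The receiver computes the type (histogram) of the readings with lattice codes and then evaluates the desired statistic. For a fixed alphabet, the resulting rate is of order $\log P/\log K$ function values per channel use.

Two questions remain. First, must the rate vanish as the network grows? The cut-set bound stays positive. Second, how much is lost by going through the type? The maximum or the parity has bounded entropy, and the cut-set bound allows a rate of order $\log P$ for any number of senders. A code designed for one function might therefore be far better than the universal one.

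We answer both questions in terms of
$$\rho(K,P):=\frac{\log(KP)}{\log K}=1+\frac{\log P}{\log K}. \tag{1}$$
Every symmetric function can be computed at a rate of order $\rho(K,P)$. For its worst source distribution, no function of all $K$ readings can be computed asymptotically faster than $\rho(K,P)$.

### A. Contribution

- For independent sources, we determine the first-order computation capacity of the mean, variance, median, mode, type, and modulo sum (Theorem 3). The capacity exceeds the rate of [1] by a factor of order $\log K$ at fixed power.
- We prove a converse for every function that depends on all of its arguments, symmetric or not, with the best possible leading constant (Theorem 5). It improves on the cut-set bound by an unbounded factor.
- For worst-case sources, we determine the capacity of every nonconstant symmetric function up to a constant factor. We also show that every order statistic has the same first-order capacity as the entire type (Theorem 6 and Corollary 1).
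- For the modulo-$p$ sum and every $P>p^2$, we show that the capacity converges to exactly one as $K\to\infty$ (Theorem 7).

### B. Related Work

Linear coding for computation goes back to Körner and Marton [5] and was brought to the MAC by Nazer and Gastpar [3], [4]. The rate in [1] is the best lossless rate we know of for general symmetric functions over the many-sender Gaussian MAC. Related lattice schemes treat nomographic functions [6]. If the senders hear one another, type-threshold functions [2] of independent sources can be computed at a nonvanishing rate [7]. Our senders do not interact.

Analog transmission is well studied for estimation, through uncoded signaling [10], type-based access [8], and random projections [9]. Recent converses for over-the-air computation [11], [12] also concern real-valued data. Our scheme follows an analog phase with a linear hash, an idea that appears as systematic computation coding in [3].

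Converses based on the inputs that a function can distinguish appear in [13]–[15], and our Lemma 1 is of this kind. Bounds stronger than the cut-set bound are known for particular two-sender channels [16], [17]. Mismatch between two-sender functions and channels is studied in [18].

Our main converse uses two ideas from additive combinatorics. One is the submodularity of the entropy of sums [19]. The other is that $X+2Y$ reveals $X$ modulo two, which Green, Manners, and Tao [20] use to bound the entropy of a homomorphic image. A decoder, however, is not a homomorphism. It is noisy, and it need only work on typical sums of one codeword per sender. Lemma 4 bridges this gap without losing the leading constant. A related phenomenon, that protocols with many players are close to linear, is proved in [21] when the number of players grows with the input length. The construction in Lemma 6 is motivated by the cost of merging states in reversible automata [22].

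## II. Problem Formulation

Logarithms are to base two. We write $[a:b]=\{a,\dots,b\}$, $\mathsf C(x)=\frac12\log(1+x)$, and $\mathsf C^+(x)=\max\{\frac12\log x,0\}$.

### A. Network Model

Fix an alphabet $\mathcal S=[0:p-1]$, where $p\ge2$ need not be prime. Sender $i\in[1:K]$ observes $\mathbf s_i\in\mathcal S^k$. The vectors $(s_1[j],\dots,s_K[j])$, $j\in[1:k]$, are independent copies of $\mathbf S\sim p_{\mathbf S}$. Sender $i$ maps $\mathbf s_i$ to $\mathbf x_i\in\mathbb R^n$ with $\|\mathbf x_i\|^2\le nP$. The receiver observes
$$\mathbf y=\sum_{i=1}^K\mathbf x_i+\mathbf z,\qquad \mathbf z\sim\mathcal N(\mathbf 0,\mathbf I_n),$$
and estimates $f(s_1[j],\dots,s_K[j])$ for every $j$. Here $f$ is an arbitrary function on $\mathcal S^K$. We assume $P\ge2$ throughout.

**Definition 1 (Regular Sources).** Fix $\mu>0$. The sources are *regular* if $S_1,\dots,S_K$ are independent and $\Pr[S_i=a]\ge\mu$ for all $i$ and $a$.

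**Definition 2 (Residual Function).** For $\Sigma\subseteq[1:K]$, let $f_\Sigma(s_\Sigma)$ be the function $s_{\Sigma^c}\mapsto f(s_\Sigma,s_{\Sigma^c})$. Let $\mathbf f_\Sigma$ be the sequence of its $k$ values in a source block.

### B. Computation Capacity

**Definition 3 (Computation Capacity).** A rate $R$ is achievable if there are codes with $n\to\infty$ and $k/n\to R$ that recover all $k$ function values with probability tending to one. The supremum of such rates is $R^*(f)$. The *worst-case capacity* is $R^*_{\mathrm w}(f)=\inf_{p_{\mathbf S}}R^*(f)$, where the code may depend on $p_{\mathbf S}$.

Common randomness does not change these quantities, since its best realization can be fixed.

The notation $o(k)$ refers to $n\to\infty$ with $K$, $P$, and $p_{\mathbf S}$ fixed. Unless stated otherwise, constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $p$ and $\mu$, and $K$ exceeds such a constant. We write $a\simeq b$ if both $a/b$ and $b/a$ are at most
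$$1+O\!\left(\frac{\log\log K}{\log K}+\frac1{\log P}\right).$$
Thus $a\simeq b$ gives agreement within a constant factor for all $P\ge2$, and $a/b\to1$ whenever $K,P\to\infty$.

## III. Preliminaries

### A. Lattice-Based Computation

**Theorem 1 (Nazer–Gastpar [4]).** *For every $r<\mathsf C^+(\frac1K+P)$, there are primes $Q=Q(n)\to\infty$ and length-$n$ codes that deliver the sum of $K$ messages in $\mathbb F_Q^\ell$ with vanishing error probability, where $\ell\log Q\ge nr$.*

The messages may have any joint distribution, since uniform offsets known to the receiver can be added to them.

**Theorem 2 (Jeon–Wang–Gastpar [1]).** *For the arithmetic sum and the type, $R^*(f)\ge\mathsf C^+(\frac1K+P)/H(f(\mathbf S))$.*

### B. Cut-Set Upper Bounds

The cut-set bound of [1] is
$$R^*(f)\le\min_{\Sigma\neq\emptyset}\frac{\mathsf C(|\Sigma|^2P)}{H(f(\mathbf S)\mid S_{\Sigma^c})}. \tag{2}$$
If $f$ takes at most $p$ values, the right side is at least $\mathsf C(P)/\log p$ for every source.

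We will often use the Gaussian bound $I(\mathbf x;\mathbf x+\mathbf z)\le n\mathsf C(\sigma^2)$, valid when $\mathsf E\|\mathbf x-\mathsf E\mathbf x\|^2\le n\sigma^2$. We also need a form of the Han–Kobayashi argument [13]. Put $\mathbf y_\Sigma=\sum_{i\in\Sigma}\mathbf x_i+\mathbf z$.

**Lemma 1 (Residual Functions Are Decodable).** *If $p_{\mathbf S}$ has full support, every sequence of codes with vanishing error probability satisfies $H(\mathbf f_\Sigma\mid\mathbf y_\Sigma,\mathbf s_{\Sigma^c})=o(k)$ for all $\Sigma$.*

*Proof.* Fix a time $j$ and a value $u$ of $S_{\Sigma^c}$, and replace $s_{\Sigma^c}[j]$ by $u$. The law of the modified source block is at most $1/\min p_{\mathbf S}$ times the original law. Its channel output can be formed from $(\mathbf y_\Sigma,\mathbf s_{\Sigma^c})$. Running the decoder on that output gives $f(s_\Sigma[j],u)$ with error probability at most $P_e/\min p_{\mathbf S}$, where $P_e$ is the block error probability. Doing so for every $u$ recovers $f_\Sigma(s_\Sigma[j])$ with error probability tending to zero uniformly in $j$. Apply Fano's inequality to each $j$ and sum. ∎

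## IV. Main Results

### A. Main Idea

A sum of $K$ independent signals can carry about $\frac12\log(KP)$ bits per channel use. Nested lattice decoding keeps only about $\frac12\log P$ of them. We recover the remainder by having all senders apply the same real random projection to their data. This locates the desired sum up to a bounded mean squared error, and a short lattice-coded hash makes it exact.

For the converse, consider any code for the parity of uniform bits. Let $\mathbf x^{(0)},\mathbf x^{(1)},\dots$ be independent codewords of one well-chosen sender, and form
$$\mathbf x^{(0)}+2\mathbf x^{(1)}+4\mathbf x^{(2)}+\dots+2^\tau\mathbf x^{(\tau)}+\mathbf z,$$
with $2^\tau$ slightly below $\sqrt K$. The code was not designed for this signal. We show that the signal nevertheless almost determines the corresponding combination of source blocks modulo two, which is just the first block. We can therefore subtract $\mathbf x^{(0)}$, divide by two, and repeat. This extracts about $\frac k2\log K$ bits from a signal of power at most $KP$, so $k/n$ cannot be much larger than $\rho(K,P)$.

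For a general function we prove a dichotomy. Either the function reveals an abelian group sum of almost all its arguments, and the argument above applies, or it lets the receiver decode many source patterns one sender at a time.

### B. Independent Sources

The median is the $\lceil K/2\rceil$th smallest reading. Ties for the mode go to the smaller symbol.

**Theorem 3 (Sample Statistics).** *For regular sources,*
$$R^*(f)\simeq\frac{\log(KP)}{d\log K},$$
*where $d$ is given by the following table.*

| Function | $d$ |
|---|---|
| mean (arithmetic sum), modulo-$p$ sum | $1$ |
| variance | $\min\{2,p-1\}$ |
| median, mode, type | $p-1$ |

*Proof.* See Appendix I. ∎

**Example 1 (Arithmetic Sum of Uniform Bits).** Theorem 2 gives about $\log P/\log K$, whereas the capacity is about $1+\log P/\log K$. The difference is one full sum per channel use.

The next result covers far more than these statistics. Say that a symmetric function has *depth* at least $r$ if it is nonconstant on the inputs in which every symbol occurs at least $r$ times.

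**Theorem 4 (Symmetric Functions).** *If the sources are regular and $f$ is symmetric of depth at least $r$, with $r$ sufficiently large, then*
$$R^*(f)\le\Big(1+O\Big(\frac{\log\log r}{\log r}\Big)\Big)\rho(r,P).$$
*In particular, for $p=2$, every symmetric function of depth $K^{1-o(1)}$ has capacity $(1+o(1))\rho(K,P)$ as $K,P\to\infty$.*

*Proof.* See Appendix II. ∎

### C. Arbitrarily Correlated Sources

**Theorem 5 (Arbitrary Functions).** *Every function $f$ on $\mathcal S^K$ that depends on each of its arguments satisfies*
$$R^*_{\mathrm w}(f)\le\Big(1+O\Big(\frac{\log\log K}{\log K}\Big)\Big)\frac{\log(KP)}{\log K}.$$
*The modulo-$p$ sum has $R^*_{\mathrm w}(f)\simeq\rho(K,P)$.*

**Theorem 6 (Order Statistics).** *The type and every order statistic satisfy $R^*_{\mathrm w}(f)\simeq\rho(K^2,P)/(p-1)$. The mean satisfies $R^*_{\mathrm w}(f)\simeq\rho(K^2,P)$. Moreover, for every $K\ge2$, the maximum, the minimum, and the type all satisfy*
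$$\frac{\mathsf C^+(\frac1K+P)}{\log\binom{K+p-1}{p-1}}\le R^*_{\mathrm w}(f)\le\frac{\mathsf C(K^2P)}{\log\binom{K+p-1}{p-1}}. \tag{3}$$

Both theorems are proved in Section VII. By (3), the maximum and the type have exactly the same worst-case pre-log factor for each fixed $K$.

**Corollary 1 (Optimality of Type Computation).** *Every nonconstant symmetric function has $R^*_{\mathrm w}(f)=\Theta(\rho(K,P))$, and computing the type achieves this order. If $p=2$, $P\to\infty$, and $\log P=o(\log K)$, then $R^*_{\mathrm w}(f)\to1$ uniformly over all such functions.*

*Proof.* Such a function depends on every argument and is determined by the type. Apply Theorems 5 and 6, noting that $\rho(K^2,P)\ge\max\{1,\rho(K,P)/2\}$. ∎

## V. Computation Via Projection and Hashing

**Lemma 2 (Achievability).** *Suppose that $f$ is determined by $\sum_iv(s_i)$, where $v:\mathcal S\to[-\beta:\beta]^d$ and $\beta\ge1$. Put $V=K$ for independent sources and $V=K^2$ for arbitrary sources. Then*
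$$\frac1{R^*(f)}\le\frac d{\rho(V,P)}+\frac c{\log P}, \tag{4}$$
*where $c$ depends only on $d$ and $\beta$.*

*Proof.* First assume $P\ge P_0:=552\beta^2$. Let $N=dk$, let $\mathbf u_i\in\mathbb Z^N$ list the vectors $v(s_i[j])$, and put $\mathbf u=\sum_i\mathbf u_i$. Each entry of $\mathbf u$ has variance at most $\beta^2V$. By the law of large numbers, with probability tending to one, $\mathbf u$ lies in the ball $\mathcal B$ of squared radius $2\beta^2VN$ about its mean.

We need a counting bound. A ball of radius $r$ in $\mathbb R^N$ has volume at most $(2\pi er^2/N)^{N/2}$. For $\Delta\ge1$, the unit cubes centered at integer vectors of squared norm at most $2N\Delta$ lie in a ball of radius $2\sqrt{N\Delta}$. Hence
$$\big|\{\mathbf w\in\mathbb Z^N:\|\mathbf w\|^2\le2N\Delta\}\big|\le(69\Delta)^{N/2}. \tag{5}$$

*Projection.* Draw a common $n_1\times N$ matrix $\mathbf G$ with independent $\mathcal N(0,P/(2\beta^2N))$ entries. Sender $i$ transmits $\mathbf G\mathbf u_i$, or zero if that vector violates the power constraint. The latter event has vanishing probability, so we may analyze $\mathbf y=\mathbf G\mathbf u+\mathbf z$. The receiver chooses $\hat{\mathbf u}\in\mathcal B\cap\mathbb Z^N$ to minimize $\|\mathbf y-\mathbf G\hat{\mathbf u}\|$.

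If $\|\mathbf w\|^2>N\Delta$, the probability that $\mathbf u+\mathbf w$ fits at least as well as $\mathbf u$ is at most
$$\mathsf E\,e^{-\|\mathbf G\mathbf w\|^2/8}=\Big(1+\frac{P\|\mathbf w\|^2}{8\beta^2N}\Big)^{-n_1/2}\le\Big(\frac{P\Delta}{8\beta^2}\Big)^{-n_1/2}.$$
Given $\mathbf u\in\mathcal B$, the union bound and (5) therefore give
$$\Pr\big[\|\hat{\mathbf u}-\mathbf u\|^2>N\big]\le\sum_\Delta(69\Delta)^{N/2}\Big(\frac{P\Delta}{8\beta^2}\Big)^{-n_1/2},$$
where $\Delta$ runs over the powers of two in $[1,8\beta^2V]$. Since $P\ge P_0$, the ratio $\log(69\Delta)/\log(P\Delta/(8\beta^2))$ is nondecreasing in $\Delta$. The sum thus vanishes if
$$\lim\frac{n_1}N>\frac{\log V+\log P_0}{\log(VP)}. \tag{6}$$

*Hashing.* The receiver lists the vectors in $[-\beta K:\beta K]^N$ within distance $\sqrt N$ of $\hat{\mathbf u}$. By (5), there are at most $69^{N/2}$ of them. Apply Theorem 1 with $r=\frac12\log P$ and $n_2=\lceil N\log70/\log P\rceil$ channel uses. Sender $i$ uses the message $\mathbf H\mathbf u_i\bmod Q$, where $\mathbf H$ is a common uniform matrix in $\mathbb F_Q^{\ell\times N}$.

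The receiver learns $\mathbf H\mathbf u\bmod Q$. Once $Q>2\beta K$, each wrong candidate has this hash with probability $Q^{-\ell}\le70^{-N/2}$. Hence $\mathbf u$ is recovered with probability tending to one. Adding $n_1$ and $n_2$ proves (4).

For $2\le P<P_0$, use the code for $P_0$ and stay silent for a fraction $1-P/P_0$ of the time. The number of channel uses per function value is bounded in terms of $d$ and $\beta$, which gives (4) with a larger $c$. ∎

Since $\rho(V,P)/\log P=1/\log V+1/\log P$, Lemma 2 achieves $\rho(V,P)/d$ to the accuracy required by $\simeq$.

## VI. Converse for Functions That Contain a Sum

**Definition 4 (Containing a Sum).** The function $f$ *contains a $d$-dimensional sum on* $\Sigma$ if there are an abelian group $A$ and maps $g_i:\mathcal S\to A$, $i\in\Sigma$, with $g_i(0)=0$, such that:

1. $f_\Sigma(s_\Sigma)$ determines $\sum_{i\in\Sigma}g_i(s_i)$;
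2. for each $i\in\Sigma$, the subgroup $A_i$ generated by $g_i(\mathcal S)$ has no generating set with fewer than $d$ elements.

For $d=1$, the second condition says that every $g_i$ is nonconstant.

**Lemma 3 (Converse for Sums).** *If the sources are regular and $f$ contains a $d$-dimensional sum on $m$ senders, then for all sufficiently large $m$,*
$$R^*(f)\le\Big(1+O\Big(\frac{\log\log m}{\log m}\Big)\Big)\frac{\rho(m,P)}d.$$
*The constants depend only on $\mu$, and not on the group $A$.*

The rest of this section proves Lemma 3. Fix a sequence of codes with vanishing error probability, and assume $m\ge2^{16}$.

### A. Labeled Signals

A *labeled signal* is a finitely valued random element $U=(\mathbf x_U,\mathbf l_U)$ of the group $\mathbb R^n\times A^k$, independent of $\mathbf z$. Write $U+\mathbf z$ for $(\mathbf x_U+\mathbf z,\mathbf l_U)$. The equivocation of the label is
$$e(U):=H(\mathbf l_U\mid\mathbf x_U+\mathbf z)=I(U;U+\mathbf z)-I(U;\mathbf x_U+\mathbf z).$$

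Let $\Gamma_i=(\mathbf x_i,g_i(\mathbf s_i))$, with $g_i$ applied symbol by symbol. These signals are independent. Put $T_D=\sum_{i\in D}\Gamma_i$ and $T=T_\Sigma$. Lemma 1 and the independence of the sources give
$$e(T)=o(k). \tag{7}$$

For $U$ independent of $(T,\mathbf z)$, define $\delta(U):=I(U;U+T+\mathbf z)$. If $U,U',T,\mathbf z$ are independent, then
$$e(U)\le e(U+U'), \tag{8}$$
$$e(U)\le e(T)+\delta(U), \tag{9}$$
$$\delta(U+U')\le\delta(U)+\delta(U'). \tag{10}$$

Inequality (8) follows by conditioning on $U'$. For (9), the chain rule gives
$$I(U+T;U+T+\mathbf z)=\delta(U)+I(T;T+\mathbf z),$$
$$I(U+T;\mathbf x_U+\mathbf x_T+\mathbf z)\ge I(T;\mathbf x_T+\mathbf z).$$
Subtracting gives $e(U+T)\le e(T)+\delta(U)$, and (8) then gives (9). For (10), the chain rule gives $\delta(U+U')=I(U;U+U'+T+\mathbf z)+\delta(U')$. The first term is at most $\delta(U)$ by data processing.

By (9), any signal that is hard to detect in the presence of $T$ has a nearly decodable label, whether or not the code was designed for it.

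### B. Dilated Codewords

Put $J=n\mathsf C(2mP)+e(T)$.

**Lemma 4 (Dilates Are Hard to Detect).** *There is a sender $i\in\Sigma$ such that an independent copy $\Gamma$ of $\Gamma_i$ satisfies*
$$\delta(a\Gamma)\le\frac{4a^2J\log m}m\qquad\text{for all integers }1\le a\le\sqrt m. \tag{11}$$

*Proof.* Let $w\le2\sqrt m$ be a power of two. Put $u=\lfloor(m-1)/w\rfloor$, so that $m\le w(u+1)\le2m$. Let $\mathbf z'\sim\mathcal N(\mathbf 0,\mathbf I_n/w)$, and define
$$\Delta_w(i)=w\cdot\operatorname*{avg}_{D\ni i,\ |D|=u+1}I(\Gamma_i;T_D+\mathbf z'),$$
where $D$ ranges over subsets of $\Sigma$.

We first show that $\delta(a\Gamma)\le\Delta_w(i)$ for $a\le w$. Take disjoint $u$-element sets $E_1,\dots,E_a\subseteq\Sigma\setminus\{i\}$. Split $\mathbf z$ into $w$ independent copies $\mathbf z_1,\dots,\mathbf z_w$ of $\mathbf z'$. Then $a\Gamma+T+\mathbf z$ is the sum of the observations
$$Y_r=\Gamma+T_{E_r}+\mathbf z_r,\qquad r\in[1:a],$$
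and an independent remainder. The $Y_r$ are conditionally independent given $\Gamma$, so
$$\delta(a\Gamma)\le I(\Gamma;Y_1,\dots,Y_a)\le\sum_{r=1}^aI(\Gamma_i;T_{E_r\cup\{i\}}+\mathbf z').$$
Averaging over all choices of the sets proves the claim.

Next, for $|D|=u+1$, independence gives
$$\sum_{i\in D}I(\Gamma_i;T_D+\mathbf z')\le I(T_D;T_D+\mathbf z')\le n\mathsf C\big(w(u+1)P\big)+e(T_D)\le J.$$
The middle step uses the Gaussian bound and the fact that weaker noise cannot increase equivocation. The last step uses (8). Hence the average of $\Delta_w(i)$ over $i$ is at most $wJ/(u+1)\le w^2J/m$.

There are at most $\log m$ values of $w$. Some $i$ therefore has $\sum_w\Delta_w(i)/w^2\le J\log m/m$. Choosing $w$ with $a\le w<2a$ proves (11). ∎

### C. Proof of Lemma 3

Fix the sender $i$ given by Lemma 4. By the structure theorem for finitely generated abelian groups, there are a prime $q$ and a surjective homomorphism $\chi:A_i\to\mathbb F_q^d$. Let $\lambda_b$ be a sum of $b$ independent copies of $\chi(g_i(S_i))$.

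*Step 1: Entropy of one digit.* We claim that
$$H(\lambda_b)\ge-d\log\Big(\frac1q+\frac1{2\mu\sqrt b}\Big). \tag{12}$$
After a change of basis, $\lambda_1$ gives mass at least $\mu$ to zero and to each unit vector. Let $\varphi$ be its Fourier transform, with frequencies represented by $|\xi_r|\le q/2$. Since $1-\cos2\pi x\ge8x^2$ for $|x|\le\frac12$,
$$|\varphi(\xi)|^2\le1-2\mu^2\sum_{r=1}^d\Big(1-\cos\frac{2\pi\xi_r}q\Big)\le e^{-16\mu^2\|\xi\|^2/q^2}.$$
Parseval's identity and the bound $\sum_{x\in\mathbb Z}e^{-\alpha x^2}\le1+\sqrt{\pi/\alpha}$ give
$$\sum_x\Pr[\lambda_b=x]^2=q^{-d}\sum_\xi|\varphi(\xi)|^{2b}\le\Big(\frac1q+\frac1{2\mu\sqrt b}\Big)^d.$$
Shannon entropy is at least collision entropy, so (12) follows.

*Step 2: Choice of digits.* Let $B=m/\log^4m\ge1$, and let $\tau$ be the largest integer with $q^{2\tau}\le B$. Then $\tau+1\le\log m$. For $t\in[0:\tau]$, put $b_t=\lceil B/q^{2t}\rceil$, so that $B\le b_tq^{2t}\le2B$.

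For $t<\tau$ we have $q^{t+1}/\sqrt B\le2^{t+1-\tau}$, and (12) gives
$$H(\lambda_{b_t})\ge d\Big(\log q-2^{t+1-\tau}\,\frac{\log e}{2\mu}\Big).$$
For $t=\tau$ we have $1/q<q^\tau/\sqrt B$, and (12) gives
$$H(\lambda_{b_\tau})\ge d\Big(\log\frac{\sqrt B}{q^\tau}-\frac{\log e}{2\mu}\Big).$$
Summing these bounds,
$$\sum_{t=0}^\tau H(\lambda_{b_t})\ge d\Big(\frac12\log B-\frac3\mu\Big). \tag{13}$$

Let $G_0,\dots,G_\tau$ be independent, with $G_t$ a sum of $b_t$ independent copies of $\Gamma_i$. Define
$$W_t=\sum_{r=t}^\tau q^{r-t}G_r.$$
All multipliers are at most $\sqrt m$. By (9)–(11),
$$e(W_t)\le e(T)+\sum_{r=t}^\tau b_r\,\frac{4q^{2(r-t)}J\log m}m\le e(T)+\frac{8J}{\log^2m}. \tag{14}$$

*Step 3: Reading the digits.* The total variance of $\mathbf x_{W_0}$ is at most $nP\sum_tb_tq^{2t}\le nmP$. Therefore
$$\begin{aligned}
n\mathsf C(mP)&\ge I(G_0,\dots,G_\tau;\mathbf x_{W_0}+\mathbf z)\\
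&\overset{(a)}=\sum_{t=0}^\tau I(G_t;q^t\mathbf x_{W_t}+\mathbf z)\\
&\overset{(b)}\ge\sum_{t=0}^\tau I(G_t;\mathbf x_{W_t}+\mathbf z)\\
&\overset{(c)}\ge\sum_{t=0}^\tau\big(kH(\lambda_{b_t})-e(W_t)\big).
\end{aligned}$$
Here $(a)$ is the chain rule, with the earlier digits subtracted. Step $(b)$ follows by dividing by $q^t$ and adding noise. Step $(c)$ holds because $\chi(\mathbf l_{W_t})=\chi(\mathbf l_{G_t})$ is a function of $G_t$ with entropy $kH(\lambda_{b_t})$.

Substituting (7), (13), and (14), and letting $n\to\infty$, we obtain
$$R\,d\,\Big(\log m-4\log\log m-\frac6\mu\Big)\le\Big(1+\frac8{\log m}\Big)\log(1+2mP).$$
The sender and the prime may vary with $n$, but this bound involves neither. Lemma 3 follows. ∎

## VII. Converse for Arbitrary Functions

### A. Successive Decoding of Source Patterns

**Definition 5 (Peelable Set).** A set $\mathcal P\subseteq\mathcal S^j$, $j\le K$, is *peelable* if any two distinct points $s,s'\in\mathcal P$ satisfy $f_{[1:i]}(s_{[1:i]})\ne f_{[1:i]}(s'_{[1:i]})$, where $i$ is the last coordinate in which they differ.

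**Lemma 5 (Peeling Bound).** *If $\mathcal P\subseteq\mathcal S^K$ is peelable and at most $m$ coordinates are nonconstant on $\mathcal P$, then $R^*_{\mathrm w}(f)\le\mathsf C(m^2P)/\log|\mathcal P|$.*

*Proof.* Let $\mathbf S$ be uniform on $\mathcal P$ with probability $1-\eta$ and uniform on $\mathcal S^K$ with probability $\eta>0$. Let $D$ be the set of nonconstant coordinates. By Lemma 1, $H(\mathbf f_{[1:i]}\mid\mathbf y,\mathbf s_{>i})=o(k)$ for each $i$. Hence
$$\begin{aligned}
n\mathsf C(m^2P)&\ge I(\mathbf s_D;\mathbf y\mid\mathbf s_{D^c})=\sum_{i\in D}I(\mathbf s_i;\mathbf y\mid\mathbf s_{D^c},\mathbf s_{>i})\\
&\ge k\sum_{i\in D}I\big(S_i;f_{[1:i]}(S_{[1:i]})\mid S_{D^c},S_{>i}\big)-o(k).
\end{aligned}$$
The last sum is continuous in $\eta$. At $\eta=0$, the vector $S_{D^c}$ is constant, and peelability makes $S_i$ a function of $f_{[1:i]}(S_{[1:i]})$ and $S_{>i}$. The sum then equals $\sum_iH(S_i\mid S_{>i})=\log|\mathcal P|$. Let $n\to\infty$ and then $\eta\to0$. ∎

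### B. A Dichotomy

**Lemma 6 (Peeling or Summing).** *Let $f$ depend on each of its $K$ arguments, and let $M\ge2$ be an integer. At least one of the following holds.*

*(a) After reordering the senders, there is a peelable $\mathcal P\subseteq\mathcal S^K$ with at least $M$ points and at most $M$ nonconstant coordinates.*

*(b) The function $f$ contains a one-dimensional sum on at least $K-4M-M\log M$ senders.*

*Proof.* For a set $L$ of senders, call the values of $f_L$ *states*, and let $\mathcal Q_L$ be the set of states. A state $\sigma\in\mathcal Q_L$ and a symbol $b$ of a sender $i\notin L$ determine a state $\sigma|_{s_i=b}\in\mathcal Q_{L\cup\{i\}}$.

*Step 1: A greedy construction.* We maintain an ordered set $L$ and a peelable set $\mathcal P\subseteq\mathcal S^L$ that attains every state. Initially $L$ is empty and $|\mathcal P|=|\mathcal Q_L|=1$.

To *append* sender $i$ with symbol $b$, first extend every point of $\mathcal P$ by $b$. Suppose these extensions attain $|\mathcal Q_L|-\kappa$ states of $L\cup\{i\}$ and miss $\nu$ states. For each missed state, add one point that attains it and extends a point of the old $\mathcal P$. This is possible because the old set attained every state.

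The new set is peelable. If two points differ in the new coordinate, at least one was added for a missed state, and no other point has that state. If they agree there, the old peelability applies.

The potential $\Phi=2|\mathcal P|-|\mathcal Q_L|$ increases by $\nu+\kappa$. It is unchanged exactly when $\sigma\mapsto\sigma|_{s_i=b}$ is a bijection.

As long as appending one or two senders, with some choice of symbols, can increase $\Phi$, do so. Stop immediately if $|\mathcal P|\ge M$. In that case, pad all points with zeros. A coordinate is nonconstant only if $\nu>0$ when it was appended, and each such step enlarged $\mathcal P$. Thus (a) holds.

Otherwise the construction ends with $|\mathcal Q_L|\le|\mathcal P|<M$. Then $\Phi<2M$, and so $|L|<4M$.

*Step 2: The remaining senders permute the states.* Since $\Phi$ cannot be increased, each map $\sigma\mapsto\sigma|_{s_i=b}$ with $i\notin L$ is a bijection. So is each map $\sigma\mapsto\sigma|_{s_i=0,s_j=0}$ with distinct $i,j\notin L$. Define permutations $\pi_{i,b}$ of $\mathcal Q_L$ by
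$$\sigma|_{s_i=b}=(\pi_{i,b}\sigma)|_{s_i=0}.$$
For $i\ne j$, both $\pi_{i,b}\pi_{j,c}\sigma$ and $\pi_{j,c}\pi_{i,b}\sigma$ restrict at $s_i=s_j=0$ to $\sigma|_{s_i=b,s_j=c}$. Hence $\pi_{i,b}$ and $\pi_{j,c}$ commute. Writing $F(\sigma)=\sigma(0,\dots,0)$, we obtain
$$f(s)=F\Big(\Big(\prod_{i\notin L}\pi_{i,s_i}\Big)f_L(s_L)\Big). \tag{15}$$

*Step 3: Extracting a sum.* Let $\Pi_i$ be the group generated by $\{\pi_{i,b}\}_b$. If $\Pi_i$ is nonabelian, it is not contained in the group generated by the other $\Pi_j$, because that group centralizes it. Adjoining the nonabelian groups one at a time therefore at least doubles the order at each step. Their number is at most $\log(|\mathcal Q_L|!)\le M\log M$.

Let $\Sigma$ consist of the senders outside $L$ for which $\Pi_i$ is abelian. These groups generate an abelian group $\Pi$. Put
$$\Pi^0=\{\pi\in\Pi:F\circ\pi=F\},\qquad A=\Pi/\Pi^0,\qquad g_i(b)=\pi_{i,b}\Pi^0.$$
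In (15), let $s_L$ vary and set the senders outside $L\cup\Sigma$ to zero. This shows that $f_\Sigma(s_\Sigma)$ determines $F\circ\prod_{i\in\Sigma}\pi_{i,s_i}$, and hence $\sum_{i\in\Sigma}g_i(s_i)$.

Finally, if some $g_i$ were constant, then $F\circ\pi_{i,b}=F$ for all $b$. Moving that factor to the left in (15) would show that $f$ does not depend on $s_i$. Thus (b) holds. ∎

### C. Proof of Theorem 5

Apply Lemma 6 with $M=\lceil\sqrt K\rceil$. In case (a), Lemma 5 gives
$$R^*_{\mathrm w}(f)\le\frac{\log(1+M^2P)}{\log M^2}\le\Big(1+O\Big(\frac1{\log K}\Big)\Big)\rho(K,P).$$
In case (b), apply Lemma 3 to independent uniform sources, with $m\ge K/2$. The result follows from
$$\rho(m,P)\le\frac{\log K}{\log m}\,\rho(K,P),\qquad 2\le m\le K. \tag{16}$$

For the modulo-$p$ sum, add to each source symbol, modulo $p$, an independent uniform offset known to the receiver. The shifted sources are independent and uniform for every $p_{\mathbf S}$. Their arithmetic sum, together with the offsets, determines $f$. Lemma 2 with $d=1$ and $V=K$ gives the matching rate. ∎

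### D. Proof of Theorem 6

Achievability follows from Lemma 2 with $V=K^2$. For the mean, take $v(s)=s$. For the type, let $v(s)$ list the indicators of the $p-1$ nonzero symbols. The lower bound in (3) follows from Theorem 2, since there are $\binom{K+p-1}{p-1}$ types.

For the converse, the symmetry $s\mapsto p-1-s$ lets us consider only the $r$th largest reading with $r\le(K+1)/2$. Let $\mathcal P$ consist of the sequences whose first $r-1$ entries equal $p-1$ and whose remaining entries are nondecreasing. For $i\ge r$, setting the entries after $i$ to zero makes the function equal to $s_i$. Hence $\mathcal P$ is peelable, and
$$\log|\mathcal P|=\log\binom{K-r+p}{p-1}\ge(p-1)\log K-O(1).$$
Lemma 5 gives the claimed bound, and $r=1$ gives the upper bound in (3). These bounds also apply to the type, which determines the maximum. For the mean, use the $K+1$ nondecreasing binary sequences. ∎

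## VIII. Extensions

### A. Modulo-$p$ Sum Computation

The modulo sum over a fixed alphabet is raised in [1, Section VII-A]. Its many-sender limit can be found exactly at finite power.

**Theorem 7 (Exact Limit).** *For regular sources and every fixed $P>p^2$, the computation capacity of the modulo-$p$ sum converges to $1$ as $K\to\infty$.*

*Proof.* Lemma 3 with $A=\mathbb Z/p\mathbb Z$ gives the upper bound.

For the lower bound we use a standard self-similar lattice code. By [23], for every $\eta>0$ there are lattices $\Lambda\subset\mathbb R^n$ with covering radius at most $\sqrt{n(1+\eta)}$ whose Voronoi cells contain $\mathbf z$ with probability tending to one. Identify $\mathcal S^n$ with $\Lambda/p\Lambda$. Each sender transmits a shortest vector in its coset, which has squared norm at most $p^2n(1+\eta)\le nP$ for small $\eta$. The receiver decodes $\sum_i\mathbf x_i\in\Lambda$ and reduces it modulo $p\Lambda$. This achieves $k=n$ for every $K$. ∎

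For parity, power beyond $P=4$ therefore brings no further gain in the limit, although the bound (2) grows without limit in $P$.

### B. Tree Networks

Consider a tree whose leaves are senders with independent uniform sources. Every other node receives the sum of its children's signals plus unit-variance noise, and the root is the receiver. If $m$ is the largest in-degree, the capacity for the modulo-$p$ sum is $(1+o(1))\rho(m,P)$ as $m,P\to\infty$, whatever the size of the tree.

For achievability, each node decodes and forwards the sum over its subtree, and blocks are pipelined. A code for $m$ senders also serves fewer, because the decoder can simulate the missing ones.

For the converse, take a node of in-degree $m$ and keep one leaf in the subtree of each of its children. Fix all other sources and the noises at all other nodes to values that do not increase the error probability. What remains is a code for the $m$-sender MAC, so Lemma 3 applies.

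### C. Unequal Channel Coefficients

Suppose sender $i$ has a known gain $h_i$. The upper bounds for the MAC hold with $P$ replaced by $\max_ih_i^2P$. The lower bounds hold with $P$ replaced by $P'=\min_ih_i^2P$, provided $P'\ge2$. The first-order capacities are therefore those for power $P'$ whenever the ratio of these two powers is $(KP')^{o(1)}$.

## IX. Conclusion

Lossless computation over the many-sender Gaussian MAC is governed by $\log(KP)/\log K$. Random projection followed by hashing attains the first-order capacity for the standard sample statistics. For worst-case sources, no function of all the readings is asymptotically easier than the modulo sum, and no order statistic is asymptotically easier than the whole type.

These results do not give the exact capacity for small $K$, and they do not allow interaction. They also leave open functions of bounded depth, such as the maximum, when the sources are required to be independent. Our converse for those functions uses correlated sources.

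## Appendix I: Sample Statistics

We prove Theorem 3. For achievability, apply Lemma 2 with $V=K$. Use $v(s)=s$ for the mean, the modulo sum, and the binary variance. Use $v(s)=(s,s^2)$ for the variance when $p\ge3$. For the other functions, use the indicators of the nonzero symbols.

By Lemma 3 and (16), it remains to find a $d$-dimensional sum on at least $\lfloor K/4\rfloor$ senders. The mean, modulo sum, and type are themselves such sums, in $\mathbb Z$, $\mathbb Z/p\mathbb Z$, and $\mathbb Z^{p-1}$, respectively.

*Variance.* Take $\Sigma=[1:K-1]$, and put $a=\sum_\Sigma s_i$ and $b=\sum_\Sigma s_i^2$. At $s_K=0$ and $s_K=1$, the variance times $K^2$ equals $Kb-a^2$ and $K(b+1)-(a+1)^2$. These two values determine $(a,b)$. The vectors $(s,s^2)$ generate a free group of rank $\min\{2,p-1\}$.

*Median.* Take $|\Sigma|=m=\lfloor K/4\rfloor$. For $a\le p-2$, let $c_a$ count the readings in $\Sigma$ that are at most $a$. Give $u$ of the other senders the symbol $0$ and the rest the symbol $p-1$. The median is at most $a$ exactly when $c_a+u\ge\lceil K/2\rceil$. Varying $u$ determines every $c_a$, and hence the type of $s_\Sigma$.

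*Mode.* For $p=2$, the mode equals the median. For $p\ge3$, take the same $\Sigma$, and let $t$ be the type of $s_\Sigma$. Fix $a\ne0$. Let the other senders hold $u_0$ zeros, $u_a$ copies of $a$, and at most one copy of a third symbol. For large $K$ the mode is $0$ or $a$, and it is $0$ exactly when $t_a-t_0\le u_0-u_a$. The difference $u_0-u_a$ can take every value in $[-m:m]$. Thus $f_\Sigma$ determines each $t_a-t_0$, and hence $t$. ∎

## Appendix II: Symmetric Functions

We prove Theorem 4 using the Steinitz lemma [24]: for any norm on $\mathbb R^p$, vectors of norm at most one with sum zero can be ordered so that all partial sums have norm at most $p$.

Let $m=\lfloor r/(2p+1)\rfloor$ and $\Sigma=[1:m]$. Let $Z$ be the group of vectors in $\mathbb Z^p$ whose entries sum to zero. Call $t-t'$ a *move* if $t$ and $t'$ are types of $m$-tuples with the same residual function. Moves have sup norm at most $m$ and are closed under negation. Adding a move to a type of $K$ readings whose entries are all at least $m$ leaves $f$ unchanged. Let $Z'\subseteq Z$ be the subgroup generated by the moves.

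Suppose that $Z'=Z$. Let $\theta$ and $\theta'$ be types of $K$ readings with all entries at least $r$. Write $\theta'-\theta$ as a sum of $N$ moves, and subtract $(\theta'-\theta)/N$ from each. The resulting vectors sum to zero and have sup norm at most $2m$. By the Steinitz lemma, the moves can be ordered so that the path from $\theta$ to $\theta'$ stays within $2pm$ of the segment joining them. All entries along this path are at least $r-2pm\ge m$, so $f(\theta)=f(\theta')$. This contradicts the assumed depth.

Hence $A=Z/Z'$ is nontrivial. Put $g(a)=\mathbf e_a-\mathbf e_0+Z'$, where $\mathbf e_a$ is the unit vector of symbol $a$. These elements generate $A$, and $f_\Sigma(s_\Sigma)$ determines $\sum_{i\in\Sigma}g(s_i)$ by the definition of $Z'$. Lemma 3 with $d=1$ gives the upper bound. For $p=2$, the matching lower bound is Lemma 2 with $v(s)=s$, and (16) completes the proof. ∎
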